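\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\B}{\mathcal B}
\newcommand{\ot}{\otimes}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\sw}[1]{_{(#1)}}
\DeclareMathOperator{\Comod}{Comod}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\title{A short proof of Bichon's theorem\\ on the quantum group of a bilinear form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bichon proved that the quantum group of a non-degenerate bilinear form has the same monoidal category of comodules as $SL_q(2)$, for a suitable $q$. The difficulty is to show that a certain algebra, given by generators and relations, is not zero. We prove this in about a page of linear algebra, by defining one operator on $k[T]$ and then repeatedly splitting off a direct summand. The argument is the same in every characteristic and for every $q$. It uses neither the diamond lemma nor the representation theory of $SL_q(2)$. We include the formal part of the proof as well, so the paper is self-contained.
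\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic. For $E\in GL_\ell(k)$ and $F\in GL_n(k)$, let $\B(E,F)$ be the unital algebra generated by the entries of an $\ell\times n$ matrix $z$, subject to
\begin{equation}\label{def}
z^tEz=F,\qquad zF^{-1}z^t=E^{-1}.
\end{equation}
These relations say that $z$ is invertible, with inverse $F^{-1}z^tE$. The algebra $\B(E)=\B(E,E)$ is the Hopf algebra of Dubois-Violette and Launer \cite{DVL}, with $\Delta(z_{ij})=\sum_p z_{ip}\ot z_{pj}$. For $q\in k^*$ put
\[
E_q=\begin{pmatrix}0&1\\-q^{-1}&0\end{pmatrix},\qquad\text{so that}\qquad
E_q^{-1}=\begin{pmatrix}0&-q\\1&0\end{pmatrix}.
\]
Then $\B(E_q)=\mathcal O(SL_q(2))$. Indeed, for $z=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ the relations \eqref{def} amount to $ba=qab$, $ca=qac$, $db=qbd$, $dc=qcd$, $bc=cb$ and $ad-q^{-1}bc=da-qbc=1$.

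We prove the main theorem of \cite{Bi}. Here $\Comod$ denotes the category of all right comodules.

\begin{theorem}[{Bichon \cite[Theorem 1.1]{Bi}}]\label{main}
Let $E\in GL_n(k)$ with $n\ge2$, and let $q\in k^*$ satisfy $q^2+\tr\bigl(E(E^t)^{-1}\bigr)q+1=0$. Then there is a $k$-linear equivalence of monoidal categories
\[
\Comod(\B(E))\simeq\Comod(\mathcal O(SL_q(2))).
\]
\end{theorem}

As in \cite{Bi}, the theorem follows at once from two statements.

\begin{proposition}\label{nonzero}
Under the hypotheses of Theorem~\ref{main}, $\B(E_q,E)\ne0$.
\end{proposition}

\begin{proposition}\label{formal}
If $\B(E,F)\neq0$, then there is a $k$-linear monoidal equivalence $\Comod(\B(E))\simeq\Comod(\B(F))$.
\end{proposition}

Proposition~\ref{formal} is formal and well known. The difficulty lies in Proposition~\ref{nonzero}.

\paragraph{Previous proofs.}
I know of two proofs of Theorem~\ref{main} at full strength.

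Bichon \cite{Bi} deduces Proposition~\ref{formal} from Schauenburg's theorem on bi-Galois objects \cite{Sch}, and proves Proposition~\ref{nonzero} with Bergman's diamond lemma \cite{Be}. This requires normalizing the form, turning the relations into a rewriting system, and resolving four families of overlap ambiguities. Two families are computed in \cite{Bi} and two are left to the reader. It is the more elementary of the two proofs.

Ostrik \cite{Os} starts from the universal property of the Temperley--Lieb category. To cover roots of unity and positive characteristic he uses integral quantum Schur--Weyl duality, tilting modules, derived categories and the tensor product theorem for simple comodules. The step that extends a functor from tilting modules to all comodules has since been placed in the theory of abelian envelopes \cite[\S7]{CEOP}.

For the semisimple case see also Banica \cite{Ba}, Etingof--Ostrik \cite{EO} and Yamagami \cite{Ya}. Raedschelders and Van den Bergh \cite{RV} prove a related equivalence for Manin's Hopf algebras, using quasi-hereditary coalgebras.

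\paragraph{What is new.}
The new contribution is the proof of Proposition~\ref{nonzero} in Section~\ref{sec:nonzero}. The algebra $\B(E_q,E)$ has five groups of relations. We observe that four of them are exactly the equations of a direct sum decomposition, and that the fifth then propagates by taking a trace. So the relations can be satisfied one degree at a time. To start, one only has to solve two equations, and this is done by hand on $k[T]$.

The proof needs no monomial order, rewriting system or ambiguity check. It uses no representation theory and has no case distinctions. The deepest fact it uses is that a square matrix over $k$ is similar to a triangular one. Unlike the diamond lemma, it does not produce a basis of $\B(E_q,E)$, but Theorem~\ref{main} does not need one.

\paragraph{Sources of the ideas.}
The splitting in Lemma~\ref{step} is the device behind Wenzl's recursion \cite{We} and the reflection functors of Crawley-Boevey and Holland \cite{CBH}. In the $C^*$-algebraic setting, Habbestad and Neshveyev \cite{HN} realize the analogue of $\B(E_q,E)$ by operators on the Jones--Wenzl Fock space, modulo compact operators. That construction divides by quantum integers. We avoid the division by starting the recursion at a fixed point, as explained in Section~\ref{sec:remarks}. A graded module is also used in \cite[Lemma 3.2.3]{HNUVVW} to show that a $GL_2$-analogue of $\B(E,F)$ is nonzero when the two forms have the same size.

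The proof of Proposition~\ref{formal} in Section~\ref{sec:formal} is not new. It is a condensed form of arguments of Ulbrich \cite{Ul}, Schauenburg \cite{Sch} and Bichon \cite[\S\S1--2]{Bi2}, included so that no part of the proof rests on a citation.

\section{The algebra $\B(E_q,E)$ is not zero}\label{sec:nonzero}

Put $G=E^{-1}$. The hypothesis on $q$ reads
\begin{equation}\label{trace}
\sum_{i,j}G_{ij}E_{ij}=-q-q^{-1}.
\end{equation}
For rows $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_n)$ of algebra elements, or of composable linear maps, write
\[
\pr xy=xGy^t=\sum_{i,j}G_{ij}\,x_iy_j .
\]
Here $y^t$ is the column with entries $y_j$; the entries themselves are not transposed. If $x$ and $y$ are the two rows of $z$, the defining relations of $\B(E_q,E)$ are
\begin{equation}\label{R}
\pr xx=0,\quad \pr yy=0,\quad \pr xy=-q,\quad x_iy_j-q^{-1}y_ix_j=E_{ij},\quad \pr yx=1.
\end{equation}

A \emph{link} from a vector space $U$ to a vector space $V$ is a pair of rows $x,y$ of linear maps $x_i\colon U\to V$ and $y_i\colon V\to U$ $(1\le i\le n)$ such that
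\[
\pr xy=-q\ \text{ on }V,\qquad \pr yx=1\ \text{ on }U.
\]

\begin{lemma}\label{seed}
There is a link from $k[T]$ to $k[T]$.
\end{lemma}

\begin{proof}
Choose $P\in GL_n(k)$ such that the invertible matrix $Q=P^{-1}E^tGP$ is lower triangular. In particular $Q_{12}=0$ and $Q_{22}\ne0$. Substituting $x=uP^t$ and $y=vP^{-1}E^t$ gives $\pr xy=uv^t$ and $\pr yx=vQu^t$. Since $n\geq2$, we may take
\[
u=(1,\;T,\;0,\dots,0),\qquad v=(-q-TD,\;D,\;0,\dots,0),
\]
where $T$ acts by multiplication and $D$ is a linear operator on $k[T]$. Then $uv^t=-q$ for every $D$. The remaining condition $vQu^t=1$ is
\[
Q_{22}\,DT=1+qQ_{11}+(Q_{11}T-Q_{21})D .
\]
Applied to $T^r$, this equation expresses $D(T^{r+1})$ in terms of $D(T^r)$. So we put $D(1)=0$ and use it to define $D$ recursively.
\end{proof}

\begin{lemma}\label{step}
Let $(x,y)$ be a link from $U$ to $V$. Then there are a vector space $W$ and a link $(x',y')$ from $V$ to $W$ such that
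\[
\pr{x'}{x}=0,\qquad \pr{y}{y'}=0,\qquad x_iy_j-q^{-1}y'_ix'_j=E_{ij}\quad\text{for all }i,j.
\]
\end{lemma}

\begin{proof}
View the column $Gx^t$ as a map $U\to V^n$ and the row $y$ as a map $V^n\to U$. Their composite is $\pr yx=1$. Hence $V^n=\im(Gx^t)\oplus W$, where $W=\ker y$. Let $\iota\colon W\to V^n$ be the inclusion and $x'\colon V^n\to W$ the projection, so that
\[
x'Gx^t=0,\qquad y\iota=0,\qquad x'\iota=1,\qquad Gx^ty+\iota x'=1 .
\]
The map $x'$ is a row of $n$ maps $V\to W$. Define a row $y'$ of $n$ maps $W\to V$ by $(y')^t=-qE\iota$, that is, $\iota=-q^{-1}G(y')^t$. After the last one is multiplied on the left by $E$, the four equations become
\[
\pr{x'}x=0,\qquad \pr y{y'}=0,\qquad \pr{x'}{y'}=-q,\qquad x_iy_j-q^{-1}y'_ix'_j=E_{ij}.
\]
Finally, multiply the last equation by $G_{ij}$ and sum over $i,j$. By \eqref{trace} and $\pr xy=-q$,
\[
-q-q^{-1}\pr{y'}{x'}=-q-q^{-1}.
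\]
Thus $\pr{y'}{x'}=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nonzero}]
Start with Lemma~\ref{seed} and apply Lemma~\ref{step} repeatedly. This gives a chain of links
\[
H_0\rightleftarrows H_1\rightleftarrows H_2\rightleftarrows\cdots,\qquad H_0=H_1=k[T].
\]
Every $H_r$ is nonzero, by induction, because the identity $\pr yx$ of $H_r$ factors through $(H_{r+1})^n$.

The free algebra on $x_1,\dots,x_n,y_1,\dots,y_n$ acts on $\bigoplus_{r\ge0}H_r$ through these links, with $y_iH_0=0$. Each generator changes the degree $r$ by one. So the elements that annihilate $H_r$ for all sufficiently large $r$ form a two-sided ideal $I$, and $1\notin I$. By construction, all the relations \eqref{R} hold on $H_r$ for $r\ge2$. Hence the nonzero quotient of the free algebra by $I$ is a quotient of $\B(E_q,E)$.
\end{proof}

\section{The formal part}\label{sec:formal}

In this section $C,E,F$ are arbitrary invertible matrices.

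\paragraph{Structure maps.}
There are algebra homomorphisms
\begin{align*}
\Delta&\colon\B(E,F)\to\B(E,C)\ot\B(C,F), & z_{ij}&\mapsto\textstyle\sum_p z_{ip}\ot z_{pj},\\
\varepsilon&\colon\B(E)\to k, & z_{ij}&\mapsto\delta_{ij}.
\end{align*}
For $\varepsilon$ this is clear. For $\Delta$, the image of $z$ is $uv$, where the entries of $u=(z_{ip}\ot1)$ commute with those of $v=(1\ot z_{pj})$. Hence $(uv)^tE(uv)=v^tCv=F$ and $(uv)F^{-1}(uv)^t=uC^{-1}u^t=E^{-1}$. These maps are coassociative and counital, as one sees on generators. We use Sweedler's notation $\Delta(a)=a\sw1\ot a\sw2$ for all of them, and omit summation signs in tensors.

There is also a unital anti-homomorphism $S\colon\B(F,E)\to\B(E,F)$ that sends the generating matrix to $s=z^{-1}=F^{-1}z^tE$. Indeed, the relations of $\B(F,E)$ with all products reversed read $s^tF^ts=E^t$ and $s(E^t)^{-1}s^t=(F^t)^{-1}$. Both follow from $s^t=E^tz(F^t)^{-1}$ and $s=z^{-1}$. For $a\in\B(E)$, with $\Delta(a)\in\B(E,F)\ot\B(F,E)$, we have
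\begin{equation}\label{antipode}
a\sw1S(a\sw2)=\varepsilon(a)1,\qquad S(a\sw1)a\sw2=\varepsilon(a)1 .
\end{equation}
These identities hold for generators by the definition of $S$, and the elements satisfying them form a subalgebra.

\begin{proof}[Proof of Proposition~\ref{formal}]
Put $Z=\B(E,F)$ and $Z'=\B(F,E)$. As $Z\neq0$ and $S\colon Z'\to Z$ is unital, $Z'\ne0$ too. So the situation is symmetric in $E$ and $F$.

For a $\B(E)$-comodule $M$ with coaction $\rho(m)=m\sw0\ot m\sw1$, let
\[
\Phi M=\ker\bigl(\rho\ot1-1\ot\Delta\colon\ M\ot Z\to M\ot\B(E)\ot Z\bigr).
\]
The Hopf algebra $\B(F)$ coacts on the factor $Z$ by $\Delta$, and the displayed map is colinear. So $\Phi$ is a $k$-linear functor $\Comod(\B(E))\to\Comod(\B(F))$. Define $\Psi$ in the opposite direction in the same way, using $Z'$. By coassociativity, the formula
\[
\eta(m)=m\sw0\ot m\sw1\ot m\sw2\in M\ot Z\ot Z'
\]
defines a natural comodule map $\eta\colon M\to\Psi\Phi M\subseteq\Phi M\ot Z'$.

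\medskip\noindent
\emph{$\Phi$ is an equivalence.} Define $\theta\colon\Psi\Phi M\to M\ot Z$ by $\theta(m\ot b\ot d)=m\ot bS(d)$. Then $\theta\eta(m)=m\ot1$ by \eqref{antipode}. For $\xi=m\ot b\ot d\in\Psi\Phi M$ we compute in $M\ot Z\ot Z'\ot Z$:
\begin{align*}
(\eta\ot1)\theta(\xi)
&=m\ot b\sw1\ot b\sw2\ot b\sw3S(d) &&\text{by the equation defining $\Phi$,}\\
&=m\ot b\ot d\sw1\ot d\sw2S(d\sw3) &&\text{by the equation defining $\Psi$,}\\
&=\xi\ot1 &&\text{by \eqref{antipode}.}
\end{align*}
Since $Z\ne0$, there is a linear form $f$ on $Z$ with $f(1)=1$, and then $(1\ot f)\theta$ is inverse to $\eta$. Thus $\Psi\Phi\cong\mathrm{id}$. By symmetry $\Phi\Psi\cong\mathrm{id}$.

\medskip\noindent
\emph{$\Phi$ is monoidal.} Since the maps $\Delta$ are algebra homomorphisms, there are natural comodule maps $J_0\colon k\to\Phi k$, $1\mapsto1\ot1$, and
\[
J\colon\Phi M\ot\Phi N\to\Phi(M\ot N),\qquad (m\ot b)\ot(m'\ot b')\mapsto m\ot m'\ot bb'.
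\]
They satisfy the associativity and unit axioms because the product of $Z$ does. To see that they are bijective, consider
\[
\mu_M\colon\Phi M\ot Z\to M\ot Z,\qquad m\ot b\ot c\mapsto m\ot bc .
\]
Put $\nu(m\ot c)=m\sw0\ot m\sw1\ot S(m\sw2)c$. This lies in $\Phi M\ot Z$ because $\eta(m)\in\Phi M\ot Z'$. By \eqref{antipode} we have $\mu_M\nu=\mathrm{id}$ and, for $m\ot b\in\Phi M$,
\[
\nu\mu_M(m\ot b\ot c)=m\ot b\sw1\ot S(b\sw2)b\sw3c=m\ot b\ot c .
\]
So $\mu_M$ is bijective. Now $\mu_k(J_0\ot1)$ is the identity of $k\ot Z$, and $\mu_{M\ot N}(J\ot1)$ is the composite of the bijections
\[
\Phi M\ot\Phi N\ot Z\xrightarrow{\ 1\ot\mu_N\ }\Phi M\ot N\ot Z\xrightarrow{\ \mu_M\ }M\ot N\ot Z,
\]
where $\mu_M$ acts on the two outer factors. Hence $J_0\ot1_Z$ and $J\ot1_Z$ are bijective. Since $Z\ne0$, so are $J_0$ and $J$.
\end{proof}

Propositions~\ref{nonzero} and~\ref{formal}, the latter applied to the pair $(E_q,E)$, prove Theorem~\ref{main}.

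\section{Remarks}\label{sec:remarks}

\paragraph{Why roots of unity play no role.}
Put $\tau=-q-q^{-1}$. Suppose we ran Lemma~\ref{step} with $\pr yx=1$ and $\pr xy=\lambda$, for an arbitrary scalar $\lambda$. Scaling $y'$ so that $\pr{y'}{x'}=1$ would give $\pr{x'}{y'}=1/(\tau-\lambda)$. The obvious starting point $U=0$, $V=k$, $\lambda=0$ leads to Wenzl's recursion, which breaks down when a quantum integer vanishes. Lemma~\ref{seed} lets us start at the fixed point $\lambda=-q$, where we only ever divide by $q$. It is also the only place where $n\ge2$ is used.

\paragraph{Finite-dimensional comodules.}
These are the objects of finite length, so the equivalence restricts to them. It also matches the fundamental comodules, as the applications in \cite[\S5]{Bi} require. Indeed, let $M=k^\ell$ be the fundamental comodule of $\B(E)$, with basis $(e_i)$. The elements $f_j=\sum_ie_i\ot z_{ij}$ of $M\ot Z$ lie in $\Phi M$, and
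\[
\mu_M\Bigl(\sum_jf_j\ot c_j\Bigr)=\sum_{i,j}e_i\ot z_{ij}c_j .
\]
As $\mu_M$ and $z$ are invertible and $Z\neq0$, the $f_j$ form a basis of $\Phi M$. In this basis $\B(F)$ coacts by its generating matrix.

\paragraph{Arbitrary fields.}
Let $E,F$ be invertible matrices of sizes at least $2$ over any field, with $\tr(E(E^t)^{-1})=\tr(F(F^t)^{-1})$. Then $\B(E,F)\ne0$. To check this we may extend scalars to the algebraic closure and choose $q$ as in Theorem~\ref{main}. Then $\Delta$ maps $\B(E,F)$ unitally to $\B(E,E_q)\ot\B(E_q,F)$, which is nonzero by Proposition~\ref{nonzero} and the existence of $S$. Section~\ref{sec:formal} is valid over any field, so $\Comod(\B(E))$ and $\Comod(\B(F))$ are monoidally equivalent.

\end{document}
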